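\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uP}{\mathrm{P}}
\newcommand{\uL}{\mathrm{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Eu}{\mathcal{E}_{\mathrm{u}}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}

\title{Pseudoisometric extensions without ergodicity or openness}
\author{Claude}
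\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edeko and Kreidler characterized the pseudoisometric extensions among the open extensions of a topologically ergodic system, by compactness of the uniform enveloping semigroupoid and by density of the finitely generated projective invariant submodules. We remove both hypotheses. For open extensions of an arbitrary system, the first characterization holds unchanged, and the second holds once the modules are taken locally over the maximal trivial factor of the base. An arbitrary extension is pseudoisometric precisely when a canonically associated open extension is. This rests on a metrization theorem for invariant kernels. Counterexamples show that the module condition needs both the localization and the passage to the open extension. We also determine, for every open extension, the functions with relative discrete spectrum and the invariant functions on the fiber product.
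\end{abstract}

\maketitle

Let a group $G$ act continuously on a compact space $K$. By the theorems of Arzel\`a--Ascoli and Peter--Weyl, three conditions are equivalent: invariant pseudometrics generate the topology of $K$; the uniform closure of the acting maps is a compact group; the finite-dimensional invariant subspaces of $\uC(K)$ have dense union. The structure theory of dynamical systems, beginning with Furstenberg's work on distal flows \cite{Fur63}, calls for a version of this equivalence for extensions
\[
  q\colon (K,G)\to (L,G).
\]
Such an extension is \emph{pseudoisometric} if the topology of its fibers is generated by invariant fiberwise pseudometrics that are continuous on $K\times_L K$. Knapp \cite{Kna67} studied these extensions for minimal distal systems through the $\uC(L)$-module $\uC(K)$. Edeko and Kreidler introduced the \emph{uniform enveloping semigroupoid} $\Eu(q)$ and proved the following \cite[Theorem 7.2]{EK20}.

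\begin{theorem*}[Edeko--Kreidler]
Suppose that $q$ is open and that $(L,G)$ is topologically ergodic, i.e., every invariant function in $\uC(L)$ is constant. Then the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $q$ is pseudoisometric.
  \item $\Eu(q)$ is a compact groupoid.
  \item The closed, finitely generated, projective, invariant $\uC(L)$-submodules of $\uC(K)$ have dense union.
\end{enumerate}
\end{theorem*}

Later work retains some irreducibility. For minimal $L$, openness follows from either (a) or (c) and can be dropped \cite[Theorem 1.8]{EK22}. Edeko, Jamneshan and Kreidler \cite{EJK23} treat open, relatively ergodic extensions of Stonean systems. Anglewitz, Hermle and Kreidler \cite{AHK26} characterize relative discrete spectrum by an enveloping construction for relatively ergodic actions of abelian group bundles. They point out in their introduction that, without irreducibility conditions, an appropriate notion of relative discrete spectrum for extensions is still lacking.

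The goal of this article is a characterization that applies to every extension. It involves two constructions. First, let $Z$ be the maximal trivial factor of $L$. We say that $q$ has \emph{local discrete spectrum} if, for $f\in\uC(K)$, $z\in Z$ and $\varepsilon>0$, there is a closed neighborhood of $z$ over which $f$ is $\varepsilon$-close to a closed, finitely generated, projective, invariant submodule. If $Z$ is a point, this is condition (c) above. Second, let $L^\sharp$ be the space of nonempty closed subsets of fibers of $q$. The projection $q^\sharp$ from $\{(A,x)\mid x\in A\in L^\sharp\}$ onto $L^\sharp$ is always an open extension.

\begin{theorem*}
For an arbitrary extension $q\colon (K,G)\to(L,G)$ the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $q$ is pseudoisometric.
  \item $\Eu(q^\sharp)$ is a compact groupoid.
  \item $q^\sharp$ has local discrete spectrum.
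  \item Each point of $K\times_L K$ off the diagonal is separated from the diagonal by an invariant continuous function.
\end{enumerate}
If $q$ is open, then $q^\sharp$ can be replaced by $q$ in \textup{(b)} and \textup{(c)}.
\end{theorem*}

Neither construction can be omitted from (c). For a $\Z$-system $L$, the global module condition characterizes the pseudoisometric extensions among its open extensions if and only if $Z$ is totally disconnected (Theorem~\ref{thm:global}). If $q$ is not open, then the module condition for $q$ itself is neither necessary nor sufficient, even over a base with a dense orbit (Examples~\ref{ex:tripod} and~\ref{ex:contraction}).

For open extensions we prove more. Whether or not $q$ is pseudoisometric, the functions that admit local approximations as above are exactly the functions on the maximal pseudoisometric factor. Moreover, invariant kernels of finite rank are dense among the invariant functions on $K\times_L K$ (Theorem~\ref{thm:spectral}). These are topological counterparts of results of Furstenberg \cite{Fur77} and Zimmer \cite{Zim76}, and they need no ergodicity and no invariant measure as hypotheses.

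The proof in \cite{EK20} reduces to a single compact group, since $\Eu(q)$ is transitive there. Local representation theory is available for open compact group bundles \cite{EJK23} and for proper groupoids with a Haar system \cite{Tre24}, and localization over the base already appears in these works and in \cite{AHK26}. In our setting, however, $\Eu(q)$ need not have a Haar system (Example~\ref{ex:nohaar}). We therefore work with invariant functions on $K\times_L K$. We turn them into pseudometrics by a variant of the Alexandroff--Urysohn--Frink metrization procedure \cite{Fri37} that preserves continuity in the base point. We turn pseudometrics into modules by the classical method of spectral projections of integral operators. This requires continuously varying invariant measures on the fibers. Ishiki \cite[Theorem 5.9]{Ish26} recently assigned such measures to all compact metric spaces; we give a short direct proof of the bundle version that we need. Making an extension open by passing to closed subsets of fibers is an idea of Veech \cite{Vee70} and of Auslander and Glasner \cite{AG77}.

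\medskip
\textbf{Organization of the article.} We work with groupoid actions, as in \cite{EK20}, and return to extensions at the end. Section~\ref{sec:actions} sets up the framework. Section~\ref{sec:metrics} contains the metrization theorem and the characterization of compactness of $\Eu(q)$. Section~\ref{sec:rim} constructs the measures, which are used in Section~\ref{sec:spectrum} to prove the spectral characterization. Section~\ref{sec:applications} collects the results for extensions and gives the counterexamples.

\medskip
\textbf{Terminology and Notation.} Compact spaces are Hausdorff and need not be metrizable. For a map $q\colon K\to L$ we write $K_l=q^{-1}(l)$, and we regard $\uC(L)$ as a subalgebra of $\uC(K)$ if $q$ is a continuous surjection. For $f\in\uC(K)$, the supremum norm of $f|_{K_l}$ is $\|f\|_l$. Fiber products over $L$ are denoted by $\times_L$. The space $\uP(K)$ of regular Borel probability measures carries the weak* topology. The space $\mathscr{C}(K)$ of nonempty closed subsets carries the Vietoris topology. Both are compact when $K$ is. We put $t^+=\max(t,0)$.

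\section{Groupoid actions and invariant kernels}\label{sec:actions}

The following notion is wider than the one in \cite{EK20}: we do not require openness, and the groupoid carries no topology.

\begin{definition}
An \emph{action} $(K,q,\cG)$ consists of a continuous surjection $q\colon K\to L$ of compact spaces, a groupoid $\cG$ with unit space $L$, and homeomorphisms
\[
  \varphi_g\colon K_{s(g)}\to K_{r(g)},\quad x\mapsto gx \qquad (g\in\cG),
\]
such that $\varphi_{gh}=\varphi_g\circ\varphi_h$ for composable $g,h$. The action is \emph{open} if $q$ is open.
\end{definition}

An extension $q\colon(K,G)\to(L,G)$ defines an action of the transformation groupoid $G\ltimes L$, see \cite[Example 1.12]{EK20}.

For a given action, let $R=K\times_L K$ and let $\Delta\subset R$ be the diagonal. A function $h\in\uC(L)$ is \emph{invariant} if $h(s(g))=h(r(g))$ for all $g\in\cG$. The Gelfand space $Z$ of the algebra of these functions is the \emph{maximal trivial factor} of $L$, with factor map $\pi\colon L\to Z$. For closed $N\subset Z$, we write $L_N$, $K_N$ and $R_N$ for the parts of $L$, $K$ and $R$ lying over $N$. The action restricts to $K_N\to L_N$, and the restriction of an open action is open.

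\begin{definition}
A \emph{kernel} is a function $k\in\uC(R)$. It is \emph{invariant} if $k(gx,gy)=k(x,y)$ for all $g\in\cG$ and $x,y\in K_{s(g)}$. An \emph{invariant pseudometric} is an invariant kernel which is a pseudometric on each fiber. The action is \emph{pseudoisometric} if the invariant pseudometrics separate the points of each fiber, and \emph{isometric} if a single one does.
\end{definition}

Fibers are compact, so continuous pseudometrics that separate their points generate their topology. Thus these are the usual notions.

We record two standard continuity principles, the first being Berge's maximum theorem. Let $\uP_q=\{(l,\mu)\in L\times\uP(K)\mid q_*\mu=\delta_l\}$. This is a compact space over $L$ with fibers $\uP(K_l)$, and we denote its points simply by $\mu$.

\begin{lemma}\label{lem:cont}\mbox{}
\begin{enumerate}[(i)]
  \item Let $p\colon X\to Y$ be an open continuous surjection of compact spaces and $u\in\uC(X)$ real. Then $v(y)=\max_{X_y}u$ is continuous. If each maximum is attained at only one point, then this point depends continuously on $y$.
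  \item Let $Y$ be a compact space with a continuous map to $L$, and $u\in\uC(Y\times_L K)$. Then $(y,\mu)\mapsto\int u(y,x)\dd\mu(x)$ is continuous on $Y\times_L\uP_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the set $\{v>c\}=p(\{u>c\})$ is open and $\{v\ge c\}=p(\{u\ge c\})$ is closed. If the maxima are unique, then $p$ maps the compact set $\{u=v\circ p\}$ bijectively, hence homeomorphically, onto $Y$. Assertion (ii) is clear for $u(y,x)=a(y)f(x)$, and such products span a dense subspace.
\end{proof}

Openness is preserved by pullbacks and compositions. If $q$ is open, part (i) therefore applies to maxima and minima over any finite number of variables in a fiber.

For an invariant pseudometric $d$, let $K_d$ be the quotient of $K$ that identifies $x$ and $y$ when $(x,y)\in R$ and $d(x,y)=0$. Let $K_\iso$ be the quotient that identifies them when all invariant pseudometrics vanish at $(x,y)$. We regard $\uC(K_d)$ and $\uC(K_\iso)$ as subalgebras of $\uC(K)$.

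\begin{lemma}\label{lem:quotient}
The spaces $K_d$ and $K_\iso$ are compact and carry actions of $\cG$ over $L$, which are open if $q$ is open. The first is isometric and the second is pseudoisometric. The union of the algebras $\uC(K_d)$ is dense in $\uC(K_\iso)$.
\end{lemma}

\begin{proof}
Both equivalence relations are closed, invariant and contained in $R$. This gives compactness and the actions. An open set in the quotient and its preimage in $K$ have the same image in $L$, so openness is inherited. The map $R\to K_d\times_L K_d$ is a continuous surjection of compact spaces, hence a quotient map, so $d$ descends to a kernel. The same applies to $K_\iso$. Finally, sums of invariant pseudometrics are invariant pseudometrics. So the algebras $\uC(K_d)$ form a directed family separating the points of $K_\iso$, and the Stone--Weierstrass theorem applies.
\end{proof}

Invariant pseudometrics pull back from every intermediate factor, so $K_\iso$ is the \emph{maximal pseudoisometric factor} of $K$ over $L$.

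\begin{definition}
The \emph{hyperspace action} $(K^\sharp,q^\sharp,\cG^\sharp)$ is given by the compact spaces
\[
  L^\sharp=\{A\in\mathscr{C}(K)\mid q(A)\text{ is a singleton}\},\qquad
  K^\sharp=\{(A,x)\in L^\sharp\times K\mid x\in A\}
\]
and the map $q^\sharp(A,x)=A$. The groupoid $\cG^\sharp$ consists of the pairs $(g,A)$ with $A\subset K_{s(g)}$, and such a pair acts by $(A,x)\mapsto(gA,gx)$.
\end{definition}

This action is always open. Indeed, for open sets $\mathcal U\subset L^\sharp$ and $V\subset K$, the image of $(\mathcal U\times V)\cap K^\sharp$ is the open set $\{A\in\mathcal U\mid A\cap V\neq\emptyset\}$. If $q$ is an extension of $G$-systems, then so is $q^\sharp$. We write the points of $K^\sharp\times_{L^\sharp}K^\sharp$ as $(A,x,y)$ with $x,y\in A$.

\section{Invariant pseudometrics and uniform enveloping semigroupoids}\label{sec:metrics}

\subsection{Metrization of invariant kernels.} Our first result shows that the triangle inequality can be dropped from the definition of a pseudoisometric action. The usual infimum over chains need not be continuous in the base point, so we use a uniformly convergent series instead.

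\begin{theorem}\label{thm:metrization}
For an arbitrary action the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item The action is pseudoisometric.
  \item For each $(x,y)\in R\setminus\Delta$ there is an invariant kernel $k$ with $k|_\Delta=0$ and $k(x,y)\neq0$.
\end{enumerate}
If $K$ is metrizable, they hold precisely when the action is isometric.
\end{theorem}

\begin{proof}
Only (b) $\Rightarrow$ (a) needs proof. Let $\mathcal R$ be the set of symmetric invariant kernels $R\to[0,1]$ that vanish on a neighborhood of $\Delta$. For each compact $C\subset R\setminus\Delta$ there is $\rho\in\mathcal R$ with $\rho|_C=1$. To see this, add finitely many kernels of the form $|k(x,y)|+|k(y,x)|$ and rescale. This gives a symmetric invariant kernel $\kappa$ with $\kappa|_\Delta=0$ and $\kappa\ge2$ on $C$. Now take $\rho=\min(1,(\kappa-1)^+)$.

It thus suffices to find, for given $\rho_1\in\mathcal R$, an invariant pseudometric $d\ge\rho_1/4$. Put $\theta=3/4$. If $\rho_1,\dots,\rho_n\in\mathcal R$ have been chosen, let $C_n$ be the set of $(x,y)\in R$ such that, for some $j\le n$,
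\[
  (x,y)\in\supp\rho_j
  \quad\text{or}\quad
  |\rho_j(x,w)-\rho_j(y,w)|\ge\theta^n/8\ \text{ for some } w\in K_{q(x)}.
\]
The second condition describes the projection of a compact subset of $K\times_LK\times_LK$. Hence $C_n$ is compact, and it is disjoint from $\Delta$. Choose $\rho_{n+1}\in\mathcal R$ with $\rho_{n+1}|_{C_n}=1$. The kernel
\[
  d=\sum_{j\ge1}c_j\rho_j,\qquad c_j=\theta^{j-1}-\theta^j,
\]
is invariant and symmetric, vanishes on $\Delta$, and satisfies $d\ge\rho_1/4$.

We verify $d(x,w)\le d(x,y)+d(y,w)$ for $x,y,w$ in one fiber. Let $n(x,y)$ be the least $j$ with $\rho_j(x,y)>0$, or $\infty$ if there is none. Exchanging $x$ and $w$ if necessary, we may assume that $n:=n(x,y)\ge n(y,w)$.

If $n=\infty$, then $(x,y)$ lies in no $C_m$. So $\rho_j(x,w)=\rho_j(y,w)$ for all $j$, and $d(x,w)=d(y,w)$.

Let $n$ be finite. For $j>n$, both $(x,y)$ and $(y,w)$ lie in $C_{j-1}$, so $\rho_j(x,y)=\rho_j(y,w)=1$. In particular $d(x,y)\ge\theta^n$. Consider
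\[
  d(x,w)-d(y,w)=\sum_{j\ge1}c_j\bigl(\rho_j(x,w)-\rho_j(y,w)\bigr).
\]
The terms with $j>n$ are nonpositive. Those with $j\in\{n-1,n\}$ contribute at most $\theta^{n-2}-\theta^n=\frac7{16}\theta^{n-2}$. If $n\ge3$, then $\rho_{n-1}(x,y)=0$ implies $(x,y)\notin C_{n-2}$, so the terms with $j\le n-2$ contribute at most $\frac18\theta^{n-2}$. Altogether,
\[
  d(x,w)-d(y,w)\le\tfrac9{16}\theta^{n-2}=\theta^n\le d(x,y).
\]

If $K$ is metrizable, then $R\setminus\Delta$ is Lindel\"of. Countably many invariant pseudometrics then separate the points of all fibers, and a uniformly convergent weighted sum of them is a metric on each fiber.
\end{proof}

\begin{corollary}\label{cor:sharp}
An action is pseudoisometric if and only if its hyperspace action is.
\end{corollary}

\begin{proof}
An invariant pseudometric $d$ for $q$ gives the invariant pseudometric $(A,x,y)\mapsto d(x,y)$ for $q^\sharp$. Conversely, let $d$ be an invariant pseudometric for $q^\sharp$. The map $(x,y)\mapsto\{x,y\}$ is continuous, so $k(x,y)=d(\{x,y\},x,y)$ is an invariant kernel for $q$ that vanishes on $\Delta$. If $q^\sharp$ is pseudoisometric, these kernels verify Theorem~\ref{thm:metrization}(b).
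\end{proof}

\subsection{Characterizing compactness.} Let the action be open, and let $\uC_q^q(K,K)$ be the set of all continuous maps from one fiber to another. Under composition and with the compact-open topology it is a Hausdorff topological semigroupoid. Its topology is the Vietoris topology on graphs \cite[Sections 2 and 3]{EK20}, and we identify maps with their graphs. The \emph{uniform enveloping semigroupoid} $\Eu(q)$ is the smallest closed subsemigroupoid containing all $\varphi_g$.

\begin{theorem}\label{thm:compact}
An open action is pseudoisometric if and only if $\Eu(q)$ is a compact groupoid.
\end{theorem}

\begin{proof}
Necessity is \cite[Proposition 3.16]{EK20}; we recall the argument in our setting. Let $\mathcal I$ be the set of $\Gamma\in\mathscr C(K\times K)$ such that both projections of $\Gamma$ are fibers of $q$, and $d(x,y)=d(x',y')$ for all $(x,x'),(y,y')\in\Gamma$ and all invariant pseudometrics $d$. As $q$ is open, $l\mapsto K_l$ is Vietoris continuous, so $\mathcal I$ is closed in $\mathscr C(K\times K)$. If the action is pseudoisometric, each $\Gamma\in\mathcal I$ is the graph of a homeomorphism between fibers. Thus $\mathcal I$ is a compact groupoid containing all $\varphi_g$, and hence $\Eu(q)\subset\mathcal I$. The set $\Eu(q)\cap\Eu(q)^{-1}$ is a closed subsemigroupoid containing all $\varphi_g$, so it equals $\Eu(q)$.

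Conversely, let $\Eu(q)$ be a compact groupoid. Then
\[
  Q=\bigl\{\bigl((x,y),(\vartheta x,\vartheta y)\bigr)\bigm|\vartheta\in\Eu(q),\ x,y\in K_{s(\vartheta)}\bigr\}
\]
is an equivalence relation on $R$. It is the projection of a closed subset of $\Eu(q)\times R\times R$, so it is closed and $R/Q$ is compact Hausdorff. The diagonal is a closed union of classes. Urysohn's lemma in $R/Q$ yields condition (b) of Theorem~\ref{thm:metrization}.
\end{proof}

\begin{example}\label{ex:nohaar}
Let $\Z$ act trivially on $L=\{0\}\cup\{1/n\mid n\ge1\}$ and let $K=L\times\T^2$. On the fiber over $1/n$, rotate the first coordinate by the angle $1/n$ if $n$ is even, and the second if $n$ is odd. Fix the fiber over $0$ pointwise. This extension is open and isometric. The part of $\Eu(q)$ over $1/n$ is a coordinate circle, while the part over $0$ is all of $\T^2$. So the source map of $\Eu(q)$ is not open, and $\Eu(q)$ has no Haar system \cite[Proposition I.2.4]{Ren80}.
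\end{example}

\section{Relatively invariant measures}\label{sec:rim}

A \emph{relatively invariant measure} is a continuous map $l\mapsto\mu_l$ from $L$ to $\uP(K)$ such that $\mu_l\in\uP(K_l)$ and $(\varphi_g)_*\mu_{s(g)}=\mu_{r(g)}$ for all $l$ and $g$. It is \emph{fully supported} if $\supp\mu_l=K_l$ for all $l$. The next result is a bundle version of \cite[Theorem 5.9]{Ish26}. For topologically ergodic actions, existence is part of \cite[Theorem 5.12]{EK20}.

\begin{theorem}\label{thm:rim}
Every open isometric action has a fully supported relatively invariant measure.
\end{theorem}

Fix an invariant pseudometric $d\le1$ which is a metric on each fiber. We obtain the measures as minimizers of a strictly convex function. The penalized maxima used to construct this function are borrowed from renorming theory, cf.\ \cite[Chapter VII]{DGZ93}.

\begin{lemma}\label{lem:convex}
There is a continuous function $\Phi\colon\uP_q\to[-2,2]$ which is strictly convex on each $\uP(K_l)$ and invariant under all maps $(\varphi_g)_*$.
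\end{lemma}

\begin{proof}
For $m\ge1$, $\bx=(x_1,\dots,x_m)\in K_l^m$ and $y\in K_l$, put
\[
  \varrho(\bx)=\max_{w\in K_l}\min_i d(x_i,w),\qquad
  u_i(\bx,y)=\frac{(\varrho(\bx)+1/m-d(x_i,y))^+}{\sum_j(\varrho(\bx)+1/m-d(x_j,y))^+}.
\]
The denominator is at least $1/m$, and the $u_i(\bx,\cdot)$ form a partition of unity on $K_l$. For $\mu\in\uP(K_l)$ define
\[
  E(\bx,\mu)=\sum_{i=1}^m\Bigl(\int u_i(\bx,y)\dd\mu(y)\Bigr)^2,\qquad
  \Phi_m(\mu)=\max_{\bx\in K_l^m}\bigl(E(\bx,\mu)-m\varrho(\bx)\bigr).
\]
Then $0\le E\le1$ and $|\Phi_m|\le m$. Each $\Phi_m$ is continuous by Lemma~\ref{lem:cont} and convex on fibers. It is invariant because its definition involves only the metric space $(K_l,d)$. Set $\Phi=\sum_m2^{-m}\Phi_m$.

Suppose that $\mu,\mu'\in\uP(K_l)$ have midpoint $\bar\mu$ and that $2\Phi(\bar\mu)=\Phi(\mu)+\Phi(\mu')$. Then the same equality holds for each $\Phi_m$. Let $\bx$ be a maximizer for $\Phi_m(\bar\mu)$, and abbreviate $u_i=u_i(\bx,\cdot)$. The parallelogram identity gives
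\[
  \Phi_m(\bar\mu)\le\tfrac12\bigl(\Phi_m(\mu)+\Phi_m(\mu')\bigr)-\tfrac14\sum_i\bigl(\mu(u_i)-\mu'(u_i)\bigr)^2,
\]
so $\mu(u_i)=\mu'(u_i)$ for all $i$. Let $\varrho_m$ be the minimum of $\varrho$ on $K_l^m$. Since $0\le E\le1$ and $\bx$ is a maximizer, $\varrho(\bx)\le\varrho_m+1/m$. Hence $u_i$ vanishes outside the ball of radius $\varrho_m+2/m$ around $x_i$. This radius tends to $0$ because $K_l$ is compact. For $f\in\uC(K_l)$, the functions $\sum_if(x_i)u_i$ therefore converge uniformly to $f$ as $m\to\infty$. Thus $\mu=\mu'$, which proves strict convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rim}]
The projection $\uP_q\to L$ is open. Indeed, a weak* open set $W$ that meets $\uP(K_l)$ contains a measure $\sum_it_i\delta_{x_i}$ with finitely many $x_i\in K_l$. It also contains $\sum_it_i\delta_{y_i}$ for all $y_i$ in suitable open neighborhoods $V_i$ of the $x_i$. So $W$ meets $\uP(K_{l'})$ for all $l'$ in the open set $\bigcap_iq(V_i)$.

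For $n\ge1$ and $\mu\in\uP(K_l)$ let
\[
  \beta_n(\mu)=\min_{x\in K_l}\int(1-nd(x,y))^+\dd\mu(y).
\]
This function is continuous, invariant, and concave on fibers. Its maximum on $\uP(K_l)$ is positive, since the compact metric space $K_l$ carries a fully supported measure. By Lemma~\ref{lem:cont}(i), these maxima have a lower bound $b_n>0$ independent of $l$.

Let $\mu^n_l$ be the unique minimizer of $\Phi-5\beta_n/b_n$ on $\uP(K_l)$. By Lemma~\ref{lem:cont}(i) and uniqueness, $\mu^n$ is a relatively invariant measure. The minimal value is at most $-3$ while $\Phi\ge-2$, so $\beta_n(\mu^n_l)>0$. Thus $\mu^n_l$ charges every open ball of radius $1/n$ in $K_l$, and $\sum_n2^{-n}\mu^n$ is fully supported.
\end{proof}

\section{Local discrete spectrum}\label{sec:spectrum}

For a $\uC(L)$-submodule $M\subset\uC(K)$, put $M_l=\{f|_{K_l}\mid f\in M\}$. As in \cite{EK20}, we call $M$ \emph{invariant} if $M_{r(g)}\circ\varphi_g=M_{s(g)}$ for all $g\in\cG$. By a partition of unity argument, a closed submodule contains every $f\in\uC(K)$ with $f|_{K_l}\in M_l$ for all $l$. For closed submodules and extensions of $G$-systems, invariance therefore has its usual meaning. Finite generation is always meant algebraically.

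\begin{definition}
A function $f\in\uC(K)$ is \emph{locally approximable} if for all $z\in Z$ and $\varepsilon>0$ there are a closed neighborhood $N$ of $z$ and a closed, finitely generated, projective, invariant $\uC(L_N)$-submodule $M\subset\uC(K_N)$ with $\operatorname{dist}(f|_{K_N},M)<\varepsilon$. The action has \emph{local discrete spectrum} if every $f\in\uC(K)$ is locally approximable.
\end{definition}

There is also a global counterpart, modeled on the frames of Hilbert module theory.

\begin{definition}
An \emph{invariant frame} is a continuous map $F=(f_1,\dots,f_n)\colon K\to\C^n$ such that the kernel
\[
  k_F(x,y)=\sum_{i=1}^nf_i(x)\overline{f_i(y)}
\]
is invariant. We write $M_F$ for the submodule generated by $f_1,\dots,f_n$.
\end{definition}

The module $M_F$ is invariant, because $(M_F)_l$ is spanned by the functions $k_F(\cdot,y)$ with $y\in K_l$. It need not be closed. Expanding the square shows that the Euclidean distance $|F(x)-F(y)|$ is an invariant pseudometric.

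We can now state the main result of this section.

\begin{theorem}\label{thm:spectral}
For an open action and $f\in\uC(K)$ the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $f\in\uC(K_\iso)$.
  \item $f$ is locally approximable.
  \item $f$ is locally approximable when the modules are not required to be projective.
  \item $f$ lies in the closure of the union of the modules $M_F$, where $F$ is an invariant frame.
\end{enumerate}
Moreover, the kernels $k_F$ of invariant frames span a dense subspace of the invariant kernels.
\end{theorem}

The proof needs two preparations. The first passes from modules to pseudometrics.

\begin{lemma}\label{lem:module}
Let the action be open and let $M\subset\uC(K)$ be a closed, finitely generated, invariant submodule. Then
\[
  d_M(x,y)=\sup\{|v(x)-v(y)|\mid v\in M_{q(x)},\ \|v\|_\infty\le1\}
\]
is an invariant pseudometric, and $l\mapsto\dim M_l$ is continuous and invariant.
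\end{lemma}

\begin{proof}
Only continuity has to be checked. Let $f_1,\dots,f_n$ generate $M$, and put $f_a=\sum_ia_if_i$ for $a\in\C^n$. Apply the open mapping theorem to $\uC(L)^n\to M$. It gives a closed ball $B\subset\C^n$ such that each element of $M$ of norm at most $2$ is a combination of the $f_i$ whose coefficient vector takes values in $B$. Every $v\in M_l$ with $\|v\|_\infty\le1$ is the restriction of such an element: take any extension in $M$ and multiply by a cutoff function in $\uC(L)$. So $v=f_a|_{K_l}$ for some $a\in B$. Consequently,
\[
  d_M(x,y)=\max_{a\in B}\frac{|f_a(x)-f_a(y)|}{\max(1,\|f_a\|_{q(x)})}.
\]
By Lemma~\ref{lem:cont}(i), the map $(a,l)\mapsto\|f_a\|_l$ is continuous, and hence so is $d_M$.

Similarly, for $m\ge1$ the function
\[
  \lambda_m(l)=\max_{a^1,\dots,a^m\in B}\ \min_{c\in\C^m,\ \|c\|_\infty=1}\Bigl\|\sum_{j=1}^mc_jf_{a^j}\Bigr\|_l
\]
is continuous. It vanishes if $\dim M_l<m$. If $\dim M_l\ge m$, an Auerbach basis of an $m$-dimensional subspace of $M_l$ shows that $\lambda_m(l)\ge1$. So $\{l\mid\dim M_l\ge m\}$ is open and closed.
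\end{proof}

The second preparation goes in the opposite direction. Suppose that the action is open and isometric, with fiber metric $d$. For $v\in\uC(K_l)$ and $\delta>0$, let
\[
  \omega_\delta(v)=\sup\{|v(x)-v(y)|\mid d(x,y)\le\delta\}.
\]

\begin{proposition}\label{prop:cutoff}
Let $\delta,\varepsilon>0$ and $z\in Z$. There are a continuous invariant family $(\nu_l)$ of fully supported measures on the fibers, a closed neighborhood $N$ of $z$, an invariant frame $F$ on $K_N$, and an invariant kernel $\sigma\in\uC(R_N)$ with the following properties.
\begin{enumerate}[(i)]
  \item The $\uC(L_N)$-module $M_F$ is closed and projective. For $l\in L_N$, the orthogonal projection of $\uL^2(\nu_l)$ onto $(M_F)_l$ has kernel $k_F$.
  \item The fiberwise integral operator $S$ with kernel $\sigma$ maps $\uC(K_N)$ into $M_F$, and
  \[
    \|Sv-v\|_\infty\le2\omega_\delta(v)+\varepsilon\|v\|_\infty\qquad(l\in L_N,\ v\in\uC(K_l)).
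  \]
\end{enumerate}
\end{proposition}

\begin{proof}
We first construct a self-adjoint smoothing operator. Take $\mu$ from Theorem~\ref{thm:rim} and put
\[
  h=(1-d/\delta)^+,\qquad m(x)=\int h(x,y)\dd\mu_{q(x)}(y),\qquad
  \nu_l=m\mu_l,\qquad t(x,y)=\frac{h(x,y)}{m(x)m(y)}.
\]
The function $m$ is continuous and invariant, with $0<m\le1$. So $t$ is a symmetric invariant kernel, $\nu_l(K_l)\le1$, and $\int t(x,y)\dd\nu_{q(x)}(y)=1$. The integral operator $T_l$ with kernel $t$ on $\uL^2(\nu_l)$ is compact and self-adjoint. It is a contraction for the $\uL^2$-norm, by Jensen's inequality, and for the supremum norm. Since $\|T_lv-v\|_\infty\le\omega_\delta(v)$, we have
\begin{equation}\label{eq:smooth}
  \|T_l^2v-v\|_\infty\le2\omega_\delta(v),\qquad\|T_lv\|_\infty\le\|t\|_\infty\|v\|_2.
\end{equation}

Next we apply the functional calculus. By Lemma~\ref{lem:cont}(ii), the convolution
\[
  (k*k')(x,y)=\int k(x,w)k'(w,y)\dd\nu_{q(x)}(w)
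\]
of invariant kernels is an invariant kernel. For $\phi\in\uC([-1,1])$, the operator $T_l\phi(T_l)T_l$ is given by
\[
  t_\phi(x,y)=\bigl(\phi(T_l)t(\cdot,y)\bigm|t(\cdot,x)\bigr)_{\uL^2(\nu_l)}\qquad(x,y\in K_l).
\]
If $\phi$ is a polynomial, then $t_\phi$ is a linear combination of convolution powers of $t$. In general $|t_\phi|\le\|\phi\|_\infty\|t\|_\infty^2$, so by approximation every $t_\phi$ is an invariant kernel. Therefore
\[
  \tau_\phi(l):=\int t_\phi(x,x)\dd\nu_l(x)=\sum_\lambda\lambda^2\phi(\lambda)
\]
is continuous and invariant, and we regard it as a function on $Z$. Here $\lambda$ runs through the nonzero eigenvalues of $T_l$ with multiplicity.

Pick $l_0\in\pi^{-1}(z)$. Choose $0<\alpha<\beta<1$ such that $\beta\|t\|_\infty\le\varepsilon$ and the set $J=\{\lambda\mid\alpha\le|\lambda|\le\beta\}$ misses the spectrum of $T_{l_0}$. Choose $\phi\ge0$ that vanishes on this spectrum and satisfies $\lambda^2\phi(\lambda)=1$ on $J$. Then $N=\{\tau_\phi\le1/2\}$ is a closed neighborhood of $z$, and $T_l$ has no eigenvalue in $J$ for any $l\in L_N$.

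Now choose a continuous $\phi'$ that vanishes for $|\lambda|\le\alpha$ and equals $\lambda^{-2}$ for $|\lambda|\ge\beta$. For $l\in L_N$, the invariant kernel $p=t_{\phi'}|_{R_N}$ represents the spectral projection $P_l$ of $T_l$ for $\{|\lambda|>\beta\}$. Its rank $\tau_{\phi'}(l)$ is finite and locally constant. The $P_l$ define a bounded $\uC(L_N)$-linear idempotent on $\uC(K_N)$. Its range $M$ is a closed submodule, and $M_l$ is the range of $P_l$ by Tietze's theorem.

To find the frame, choose elements of $M$ that form an orthonormal basis of $M_l$ at a given $l\in L_N$. Their Gram matrix is continuous and the rank is locally constant. So the Gram--Schmidt process turns them into continuous functions that form an orthonormal basis over every point near $l$. Cover $L_N$ by finitely many open sets $U_j$ with such bases $(e_{ji})_i$. Take real $\chi_j\in\uC(L_N)$ supported in $U_j$ with $\sum_j\chi_j^2=1$. The functions $\chi_je_{ji}$, extended by zero, lie in $M$; list them as $F=(f_1,\dots,f_n)$. Then $k_F=p$, so $F$ is an invariant frame, and
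\[
  f=\sum_{i=1}^n(f\mid f_i)f_i\qquad(f\in M),
\]
where the fiberwise inner products $(f\mid f_i)$ belong to $\uC(L_N)$. Hence $M=M_F$, and $f\mapsto((f\mid f_i))_i$ splits the surjection $\uC(L_N)^n\to M$. This proves (i).

Finally, let $\sigma=t*t*p$, so that $S$ acts as $T_l^2P_l=P_lT_l^2$ on the fiber over $l$. Then $S$ maps $\uC(K_N)$ into $M$. By \eqref{eq:smooth},
\[
  \|T_l^2v-Sv\|_\infty\le\|t\|_\infty\|T_l(I-P_l)v\|_2\le\|t\|_\infty\beta\|v\|_\infty\le\varepsilon\|v\|_\infty.
\]
Together with the first inequality in \eqref{eq:smooth}, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Clearly (b) implies (c). Since $|F(x)-F(y)|$ is an invariant pseudometric for each invariant frame $F$, (d) implies (a).

Assume (c), and let $(x,y)\in R$ satisfy $f(x)\neq f(y)$. Put $z=\pi(q(x))$. There is a closed, finitely generated, invariant module $M$ over a closed neighborhood $N$ of $z$ that separates $x$ and $y$. Take $\chi\in\uC(Z)$ with $\chi\ge0$, $\chi(z)=1$ and support in the interior of $N$. By Lemma~\ref{lem:module}, $\chi d_M$ extends by zero to an invariant pseudometric on $R$, and it is positive at $(x,y)$. This proves (a).

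We now show that (a) implies (b) and (d). Both conditions define closed subsets of $\uC(K)$, and modules and frames pull back from $K_d$ to $K$. By Lemma~\ref{lem:quotient} we may therefore assume that the action is isometric. Let $\varepsilon>0$. By compactness of $R$ there is $\delta>0$ with $\omega_\delta(f|_{K_l})\le\varepsilon$ for all $l$. For each $z$, Proposition~\ref{prop:cutoff} yields $N$, $F$ and $u=Sf\in M_F$ such that
\[
  \|u-f|_{K_N}\|_\infty\le\varepsilon(2+\|f\|_\infty).
\]
This proves (b). Choose finitely many of these triples $(N_j,F_j,u_j)$ such that the interiors of the $N_j$ cover $Z$. Take real $\chi_j\in\uC(Z)$ supported in these interiors with $\sum_j\chi_j^2=1$. Since $\chi_j$ is invariant, $\chi_jF_j$ extends by zero to an invariant frame on $K$. The concatenation $F$ of these frames is again an invariant frame, and $\sum_j\chi_j^2u_j\in M_F$ is within $\varepsilon(2+\|f\|_\infty)$ of $f$. This proves (d).

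It remains to approximate an invariant kernel $k$. By Lemma~\ref{lem:cont}(i),
\[
  d(x,y)=\max_{w\in K_{q(x)}}\bigl(|k(x,w)-k(y,w)|+|k(w,x)-k(w,y)|\bigr)
\]
is an invariant pseudometric, and $k$ descends to $K_d\times_LK_d$. So we may again assume that the action is isometric. By compactness there is $\delta>0$ with $\omega_\delta(k(\cdot,y))\le\varepsilon$ for all $y\in K$. Apply Proposition~\ref{prop:cutoff} at a point $z$. The invariant kernel $k'=\sigma*k$ is within $\varepsilon(2+\|k\|_\infty)$ of $k$ on $R_N$, and $k'=k_F*k'$. Writing $F=(f_i)$, we obtain
\[
  k'(x,y)=\sum_if_i(x)\overline{h_i(y)},\qquad h_i(y)=\int\overline{k'(w,y)}f_i(w)\dd\nu_{q(y)}(w).
\]
Put $H=(h_i)$ and $k'^*(x,y)=\overline{k'(y,x)}$. The kernel $k_H=k'^**k_F*k'$ is invariant. For $|\zeta|=1$, so is
\[
  k_{F+\zeta H}=k_F+\bar\zeta k'+\zeta k'^*+k_H.
\]
Thus $k'=\frac14\sum_{\zeta^4=1}\zeta\,k_{F+\zeta H}$ is a linear combination of kernels of invariant frames on $K_N$. Patching with the functions $\chi_j^2$ as above completes the proof.
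\end{proof}

\section{Applications to extensions of topological dynamical systems}\label{sec:applications}

We now return to extensions $q\colon(K,G)\to(L,G)$, where $G$ is any topological group and $Z$ is the maximal trivial factor of $L$. The next two theorems contain the result announced in the introduction. They hold, with the same proofs, for all actions in the sense of Section~\ref{sec:actions}.

\begin{theorem}\label{thm:open}
For an open extension $q$ the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $q$ is pseudoisometric.
  \item $\Eu(q)$ is a compact groupoid.
  \item $q$ has local discrete spectrum.
  \item The finitely generated invariant submodules $M_F$ given by invariant frames have dense union in $\uC(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assertion (a) says that $K=K_\iso$. Apply Theorems~\ref{thm:compact} and~\ref{thm:spectral}.
\end{proof}

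\begin{theorem}\label{thm:all}
For an arbitrary extension $q$ the following assertions are equivalent.
\begin{enumerate}[(a)]
  \item $q$ is pseudoisometric.
  \item $\Eu(q^\sharp)$ is a compact groupoid.
  \item $q^\sharp$ has local discrete spectrum.
  \item For each $(x,y)\in R\setminus\Delta$ there is an invariant $k\in\uC(R)$ with $k|_\Delta=0$ and $k(x,y)\neq0$.
\end{enumerate}
If $K$ is metrizable, they hold precisely when $q$ is isometric.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:metrization} and Corollary~\ref{cor:sharp} with Theorem~\ref{thm:open} for $q^\sharp$.
\end{proof}

If $d\neq0$ is an invariant pseudometric, then the $d$-diameter is a nonconstant invariant continuous function on $L^\sharp$. Removing openness thus relies on the nonergodic case even when $L$ is topologically ergodic.

\begin{corollary}
For an open extension exactly one of the following holds: every invariant function in $\uC(K\times_LK)$ comes from $L$, or there is a noninjective pseudoisometric extension of $L$ through which $q$ factors.
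\end{corollary}

\begin{proof}
If $K_\iso=L$, then Theorem~\ref{thm:spectral} shows that all invariant frames, and hence all invariant kernels, come from $L$. Otherwise there is a nonzero invariant pseudometric. It vanishes on the diagonal, so it does not come from $L$.
\end{proof}

We next determine when the original, global module condition remains valid. Call it (G): the closed, finitely generated, projective, invariant $\uC(L)$-submodules of $\uC(K)$ have dense union.

\begin{theorem}\label{thm:global}
An open extension satisfying \textup{(G)} is pseudoisometric. The converse holds if $Z$ is totally disconnected. If $G=\Z$ and $Z$ is not totally disconnected, then $L$ has an open isometric extension for which \textup{(G)} fails, even with the word ``projective'' omitted.
\end{theorem}

\begin{proof}
Condition (G) implies local discrete spectrum, with $N=Z$, so the first claim follows from Theorem~\ref{thm:open}. Let $Z$ be totally disconnected and $q$ be open and pseudoisometric. Given $f$ and $\varepsilon$, refine the neighborhoods provided by local approximability to a finite partition of $Z$ into clopen sets. Restricting a module to a clopen set yields a direct summand. The direct sum of the restricted modules is therefore closed, finitely generated, projective and invariant, and it is $\varepsilon$-close to $f$.

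Now let $\psi$ generate a $\Z$-action on $L$, and let $z_0\neq z_1$ lie in one connected component of $Z$. Choose a continuous $h\colon Z\to[0,1]$ with $h(z_0)=0$ and $h(z_1)=1$. Put
\[
  K=\{(l,t)\in L\times[-1,1]\mid |t|=h(\pi(l))\},\qquad\varphi(l,t)=(\psi(l),-t).
\]
The projection to $L$ is open because $K$ is covered by two continuous sections. It is isometric for the metric $|t-t'|$.

Let $M$ be a closed, finitely generated, invariant submodule. By Lemma~\ref{lem:module}, $\dim M_l$ defines a continuous integer-valued function on $Z$. Its value at $z_0$ is at most $1$, so the same holds at $z_1$. Suppose that some $u\in M$ has distance less than $1$ from $f(l,t)=1+t$. For $l\in\pi^{-1}(z_1)$, consider the elements $v=u(l,\cdot)$ and $v'=(u\circ\varphi)(l,\cdot)$ of $M_l$. They satisfy
\[
  |v(1)|>1>|v(-1)|,\qquad|v'(1)|<1<|v'(-1)|.
\]
So they are linearly independent, a contradiction.
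\end{proof}

\begin{remark}
One cannot avoid localization by simply allowing all finitely generated invariant submodules. Take the open extension in \cite[Example 3.15]{EK20}. There $L$ and $K$ are the one-point compactifications of $[0,\infty)$ and $[0,\infty)\times\Z_2$, and
\[
  \varphi(x,j)=(\psi(x),j+1),\qquad\psi(x)=\lfloor x\rfloor+(x-\lfloor x\rfloor)^2.
\]
This extension is not pseudoisometric. However, the submodule generated by $1$ and $(-1)^j/(1+x)$ is invariant and dense.
\end{remark}

Finally, we show that $q^\sharp$ cannot be replaced by $q$ in Theorem~\ref{thm:all}(c). In both examples $L=\Z\cup\{\infty\}$ is the one-point compactification, with $\psi(n)=n+1$. This system has a dense orbit, so $Z$ is a point and local discrete spectrum is the same as (G).

\begin{example}\label{ex:tripod}
\emph{An isometric extension whose finitely generated invariant submodules do not separate points.} Let $Y$ consist of three unit intervals glued at a common endpoint, with the path metric. Let $\gamma_\pm\colon[-1,1]\to Y$ be isometric embeddings that agree on $[-1,0]$ and run through different legs on $(0,1]$. For $0\le s\le1$, define isometric embeddings
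\[
  \iota_{\pm s}\colon[0,1]\to Y,\qquad\iota_{\pm s}(x)=\gamma_\pm(x-1+s).
\]
The two definitions of $\iota_0$ agree, and $\iota_s$ depends continuously on $s\in[-1,1]$. Put $s_n=\sin\sqrt{|n|}$. Then $s_{n+1}-s_n\to0$ as $|n|\to\infty$, and each point of $[-1,1]$ is a cluster point of $(s_n)$.

Let $K\subset L\times Y$ be the closed set with fibers $K_n=\iota_{s_n}([0,1])$ and $K_\infty=Y$. Define
\[
  \varphi(n,\iota_{s_n}(x))=(n+1,\iota_{s_{n+1}}(x)),\qquad\varphi(\infty,y)=(\infty,y).
\]
The displacement in $Y$ tends to zero as $|n|\to\infty$, so $\varphi$ is a homeomorphism. The metric of $Y$ makes the extension isometric.

Let $M$ be a finitely generated invariant submodule and $f\in M$. The space $V=M_0\circ\iota_{s_0}\subset\uC([0,1])$ is finite-dimensional. By invariance, $f(n,\iota_{s_n}(\cdot))\in V$ for all $n$. Taking uniform limits gives $f(\infty,\iota_s(\cdot))\in V$ for all $s\in[-1,1]$. The function
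\[
  u(t)=f(\infty,\gamma_+(t))-f(\infty,\gamma_-(t))
\]
vanishes on $[-1,0]$, and $u_s(x)=u(x-1+s)$ defines an element $u_s\in V$ for each $s\in[0,1]$. Suppose that $u\neq0$, and let $a=\min\supp u\in[0,1)$. For $s\in(a,1]$ we have $\min\supp u_s=a+1-s$. These infinitely many functions are linearly independent, which is impossible. Hence $f$ takes the same value at the distinct points $(\infty,\gamma_+(1))$ and $(\infty,\gamma_-(1))$.
\end{example}

\begin{example}\label{ex:contraction}
\emph{An extension that satisfies \textup{(G)} and is not pseudoisometric.} Let $K\subset L\times[0,1]$ have the fiber $[0,1/2]$ over the positive integers and the fiber $[0,1]$ elsewhere. Put $\varphi(l,t)=(\psi(l),c(l)t)$, where $c(0)=1/2$ and $c(l)=1$ for $l\neq0$. This is a homeomorphism of the compact space $K$.

The polynomials in $t$ of degree at most $m$ with coefficients in $\uC(L)$ form a free invariant submodule of finite rank. It is closed, since the supremum over $[0,1/2]$ controls the coefficients. The union of these modules is dense by the Stone--Weierstrass theorem, so (G) holds.

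Let $d$ be an invariant pseudometric, with restriction $d_l$ to the fiber over $l$. Invariance gives $d_{-n}(t,t')=d_n(t/2,t'/2)$ for $n\ge1$. Letting $n\to\infty$, we get $d_\infty(t,t')=d_\infty(t/2,t'/2)$. Iterating this identity shows that $d_\infty=0$, so the extension is not pseudoisometric.
\end{example}

\end{document}
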